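\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniformly optimal stability of HLS inequalities]{Stability of Hardy-Littlewood-Sobolev inequalities with uniformly optimal lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best stability constant of the Hardy-Littlewood-Sobolev (HLS) inequality up to an absolute factor, in the whole range $n\geq1$, $0<s<\frac n2$. It lies between $\frac1{30}$ and $\pi^2$ times $\frac{s(n-2s)}{n(n+2s)}$. By duality, the Bianchi-Egnell constant of the Sobolev inequality of order $s$ lies between $\frac{s}{30n}$ and $\frac{4s}{n}$. For fixed $s$ and large $n$ it exceeds $\frac{s}{2n}$. The proof uses neither rearrangements nor a reduction to a local estimate. It applies the second variation of Frank and Lieb to a functional that contains the distance to the optimizers. As applications, we find the order of the stability constants of Beckner's restrictive Sobolev inequalities, and we show that the Gaussian logarithmic Sobolev inequality is stable with constant $\frac5{39}$ in every dimension.
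\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to find how the best constant in the stability of the HLS inequality depends on the dimension and on the order, with no restriction on either. The same question is then answered for the Sobolev and the Sobolev trace inequalities.
\medskip

Let $n\geq 1$, $0<s<\frac n2$, $p=\frac{2n}{n+2s}$ and $q=\frac{2n}{n-2s}$. Lieb \cite{Lieb} proved the sharp HLS and Sobolev inequalities
$$\|(-\Delta)^{-s/2}g\|_2^2\leq S_{n,s}\|g\|_p^2,\qquad \|f\|_q^2\leq S_{n,s}\|(-\Delta)^{s/2}f\|_2^2$$
on $\R^n$, where $S_{n,s}=\frac{\Gamma(n/2-s)}{\Gamma(n/2+s)}|\Sn|^{-2s/n}$. Their sets of optimizers, $M_{HLS}$ and $M_s$, consist of the multiples, translates and dilates of $(1+|x|^2)^{-\frac{n+2s}2}$ and of $(1+|x|^2)^{-\frac{n-2s}2}$, respectively. Let $C_{HLS}(n,s)$ and $C_{BE}(n,s)$ be the largest constants such that
\begin{align*}
\|g\|_p^2-S_{n,s}^{-1}\|(-\Delta)^{-s/2}g\|_2^2&\geq C_{HLS}(n,s)\inf_{h\in M_{HLS}}\|g-h\|_p^2,\\
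\|(-\Delta)^{s/2}f\|_2^2-S_{n,s}^{-1}\|f\|_q^2&\geq C_{BE}(n,s)\inf_{h\in M_s}\|(-\Delta)^{s/2}(f-h)\|_2^2
\end{align*}
for all real-valued $g\in L^p(\R^n)$ and $f\in\dot H^s(\R^n)$.

Bianchi and Egnell \cite{BiEg} answered a question of Brezis and Lieb \cite{BrLi} by showing that $C_{BE}(n,1)>0$. Chen, Frank and Weth \cite{CFW} extended this to all $s$, and Carlen \cite{Car} deduced that $C_{HLS}(n,s)>0$. In the other direction, it is known from \cite{CFW} and from K\"onig's work \cite{Ko} that
\begin{equation}\label{upper}
C_{BE}(n,s)\leq\min\Big\{\frac{4s}{n+2s+2},\ 2-2^{1-\frac{2s}n}\Big\}.
\end{equation}

The first explicit lower bound is due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, who showed that $C_{BE}(n,1)$ has order $\frac1n$. Chen, Lu and Tang \cite{CLT1} gave explicit lower bounds for $C_{HLS}$ and $C_{BE}$ for all $s$. They later proved that both constants have order $\frac sn$ when $0<s<\min\{1,\frac n6\}$ \cite{CLT2}, and that both are at least $\beta_s/n$ for each fixed $s\geq1$, with $\beta_s$ depending on $s$ \cite{CLT3}. In dimension one, Peteranderl, Wei and Wu \cite{PWW} proved that equality holds in \eqref{upper} when $s$ is extremely close to $\frac12$.

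These results leave open the size of the constants when $s$ grows with $n$, and, for general $n$, when $s$ approaches $\frac n2$. In the latter limit the bounds of \cite{CLT1} are $O\big((\frac{n-2s}{n+2s})^2\big)$ for both constants.
\medskip

To state our estimates, put
\begin{equation}\label{param}
a=\frac n2-s,\qquad b=\frac n2+s,\qquad \rho=\frac ab=p-1,
\end{equation}
\begin{equation}\label{const}
\mu=\frac{(n+3)b^2}{(n+1)(b+1)(b+2)},\qquad L=\frac{2n(a+1)(b+1)}{(n+3)ab},\qquad \beta=\frac{(1-\rho)\mu}{3L+\frac95},
\end{equation}
and
$$c_{n,s}=\max\Big\{\frac{s}{29n+s},\ \frac{\beta}{1+\beta}\Big\}\geq\frac{s}{30n}.$$

\begin{theorem}\label{thm1}
For all $n\geq1$ and $0<s<\frac n2$ we have $C_{HLS}(n,s)\geq\rho\,c_{n,s}$, and
$$\frac{s}{30\,n}\cdot\frac{n-2s}{n+2s}\ \leq\ C_{HLS}(n,s)\ \leq\ \frac{\pi^2s}{n+2s+2}\cdot\frac{n-2s}{n+2s}.$$
\end{theorem}

\begin{remark}
Thus $C_{HLS}(n,s)$ is comparable to $s(n-2s)/n^2$ with absolute constants. In particular it vanishes linearly at both ends of the interval $0<s<\frac n2$.
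\end{remark}

The proof of Theorem \ref{thm1} has four steps. We work on the sphere, and we measure the distance to the optimizers in $\dot H^{-s}$ until the last step.
\vskip0.1cm

{\bf Step 1.} The distance is an infimum over a noncompact family and is not smooth. We give a smooth lower bound for it in terms of the spherical harmonics of degrees $0$ and $1$ (Lemma \ref{helix}). The bound follows from a differential inequality along curves of optimizers.

{\bf Step 2.} We multiply the HLS quotient by a concave function of the relative distance, and we perturb a maximizing sequence by composing it with conformal maps. If the supremum exceeded $1$, the trace of the second variation would be positive, which is impossible. This gives a global stability estimate (Lemma \ref{main}). It has the right order when $n-2s\geq1$.

{\bf Step 3.} When $n-2s$ is small, we cut the function by a random hyperplane and apply the HLS inequality to the two pieces (Lemma \ref{cut}). Together with Step 2 this gives the right order in all cases.

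{\bf Step 4.} The uniform convexity of $L^p$ converts the result into an estimate for the $L^p$ distance. A test function gives the upper bound.
\medskip

The second variation in Step 2, and Lemma \ref{FL} on which it rests, come from Frank and Lieb's proof of the sharp HLS inequality \cite{FL}. Their idea was recently applied to the constrained Beckner inequality by Gui, Li, Wei and Ye \cite{GLWY}. It is also used in \cite{PWW}, where the lack of smoothness of the distance is avoided by a perturbation argument around $s=\frac12$. Step 3 uses the proof of the $\frac\pi2$ theorem of Grothendieck and Nesterov \cite{Ne}.

Duality, in the manner of \cite{Car,CLT1}, transfers the estimate to the Sobolev inequality. The factor $\rho$ does not appear there.

\begin{theorem}\label{thm2}
For all $n\geq1$ and $0<s<\frac n2$,
$$C_{BE}(n,s)\geq c_{n,s}\geq\frac{s}{30\,n}.$$
Moreover, $\frac ns\,c_{n,s}\to\frac{20}{39}$ as $n\to\infty$ and $\frac sn\to0$.
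\end{theorem}

\begin{remark}
By \eqref{upper}, $C_{BE}(n,s)\leq(4\log2)\frac sn$. So the order $\frac sn$ is optimal in the whole range. For fixed $s$ and large $n$ we obtain
$$0.51\,\frac sn\leq C_{BE}(n,s)\leq 2.78\,\frac sn.$$
We do not determine the exact values of $C_{HLS}$ and $C_{BE}$, and the number $30$ is not optimal. By Theorem \ref{thm2} and \eqref{upper}, the infimum of $\frac nsC_{BE}(n,s)$ over all $n$ and $s$ lies in $[\frac1{30},1]$.
\end{remark}

Our first application concerns Beckner's restrictive Sobolev inequalities \cite{Be}. Let $n\geq2$, $\frac12<s<\frac n2$ and $r=\frac{2(n-1)}{n-2s}$, and let $E\subset\R^n$ be either $\R^{n-1}\times\{0\}$ or $\mathbb S^{n-1}$. Denote by $T_{n,s}$ the best constant in $\|f\|_{L^r(E)}^2\leq T_{n,s}\|(-\Delta)^{s/2}f\|_2^2$, and by $M_E$ the set of optimizers.

\begin{theorem}\label{thm3}
For all $f\in\dot H^s(\R^n)$,
$$\|(-\Delta)^{s/2}f\|_2^2-T_{n,s}^{-1}\|f\|_{L^r(E)}^2\geq\frac{2s-1}{60(n-1)}\inf_{h\in M_E}\|(-\Delta)^{s/2}(f-h)\|_2^2.$$
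The best constant in this inequality is at most $\frac{4s-2}{n+2s}$.
\end{theorem}

The second application gives a numerical value for the dimension-free stability constant found in \cite{DEFFL}. Let $\gamma$ be the standard Gaussian measure on $\R^d$.

\begin{theorem}\label{thm4}
For all $d\geq1$ and $v\in H^1(\R^d,\gamma)$,
$$\int|\nabla v|^2d\gamma-\frac12\int v^2\log\frac{v^2}{\|v\|_{L^2(\gamma)}^2}\,d\gamma\geq\frac5{39}\inf_{c\in\R,\,\lambda\in\R^d}\int|v-ce^{\lambda\cdot x}|^2d\gamma.$$
\end{theorem}

\begin{remark}
The functions $1+e^{\lambda\cdot x-|\lambda|^2}$ with $|\lambda|\to\infty$ show that $\frac5{39}$ cannot be replaced by a number larger than $\log2$. See \cite{DS} for recent work on the best constant.
\end{remark}

Section 2 contains the notation and three lemmas. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{thm3} and \ref{thm4}.

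\section{Preliminaries}
We first recall the spherical form of the problem (see \cite{Lieb,FL,CLT3}). In Sections 2--4, integrals and $L^p$ norms are taken with respect to the uniform probability measure on $\Sn\subset\R^{n+1}$. We write $\bar g=\int g$, and $g_k$ is the component of $g$ in the space $\mathcal H_k$ of spherical harmonics of degree $k$.

Let $P$ be the integral operator whose kernel is the multiple of $|\xi-\eta|^{-2a}$ for which $P1=1$. By the Funk-Hecke formula it acts on $\mathcal H_k$ as multiplication by
$$\kappa_k=\prod_{j=0}^{k-1}\frac{a+j}{b+j}.$$
Thus $\langle f,g\rangle=\int f\,Pg$ is an inner product on $L^p(\Sn)$. Put
$$I(g)=\langle g,g\rangle=\sum_{k\geq0}\kappa_k\|g_k\|_2^2,\qquad \D(g)=\|g\|_p^2-I(g).$$
For $z\in\R^{n+1}$ and $\xi\in\Sn$ let
$$H_z(\xi)=\frac1{\sqrt{1+|z|^2}-z\cdot\xi},\qquad \Phi_z(\xi)=H_z(\xi)\Big(\xi-z+\frac{(z\cdot\xi)z}{1+\sqrt{1+|z|^2}}\Big).$$
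The map $\Phi_z$ is a conformal diffeomorphism of $\Sn$ with Jacobian $H_z^n$. Lieb's theorem says that $\D\geq0$, with equality exactly on $\mathcal M=\{cH_z^b: c\in\R,\ z\in\R^{n+1}\}$. By stereographic projection, $C_{HLS}(n,s)$ is the best constant in $\D(g)\geq C\inf_{h\in\mathcal M}\|g-h\|_p^2$.

The operators $U_zg=H_z^b\,g\circ\Phi_z$ preserve $\|\cdot\|_p$, $I$ and $\mathcal M$, and $PH_z^b=H_z^a$. For a unit vector $e$, the map $t\mapsto U_{e\sinh t}$ is a one-parameter group. Define the conformally invariant quantities
$$B(g)=\sup_z|\langle g,H_z^b\rangle|,\qquad d(g)^2=\inf_{h\in\mathcal M}I(g-h)=I(g)-B(g)^2,\qquad \delta(g)=\frac{d(g)^2}{I(g)}.$$
We shall use two normalizations of a function $g\neq0$.

\emph{Centering.} The supremum defining $B(g)$ is attained, because $H_z^a\rightharpoonup0$ in $L^q$ as $|z|\to\infty$. After replacing $g$ by $\pm U_z^{-1}g$ for a suitable $z$, we have $\bar g=B(g)$. We then call $g$ \emph{centered}. Differentiating in $z$ shows that $g_1=0$ for such $g$.

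\emph{Balancing.} Put $\omega(g)=\int\xi\,g\,Pg\in\R^{n+1}$. Then $\omega(U_z^{-1}g)=\int\Phi_z\,g\,Pg$. As $|z|\to\infty$, this vector equals $-I(g)z/|z|+o(1)$, since $gPg\in L^1$. By Brouwer's theorem it vanishes for some $z$, as in Hersch's argument \cite{He}. If $\omega(g)=0$, we call $g$ \emph{balanced}.
\medskip

The first lemma is the identity behind the proof in \cite{FL}. For $k\geq1$ let
$$r_k=\frac{k(k+n-1)}{(a+k-1)(b+k)}=1-\frac{(a-1)b}{(a+k-1)(b+k)},\qquad R(g)=\sum_{k\geq1}r_kI(g_k).$$
We write $R_2(g)$ for the term with $k=2$ and $R_{\geq3}(g)$ for the sum over $k\geq3$.

\begin{lemma}\label{FL}
For $g\in L^p(\Sn)$,
$$\sum_{j=1}^{n+1}I(\xi_jg)=\rho I(g)+(1-\rho)R(g).$$
Moreover $R(g)\geq r_*d(g)^2$, where $r_*=\inf_kr_k>0$, and $r_*\geq1$ if $a\leq1$.
\end{lemma}
\begin{proof}
The left side is the quadratic form whose kernel is that of $P$ multiplied by $\xi\cdot\eta$. By the Funk-Hecke formula and the Gegenbauer recurrence, its eigenvalue on $\mathcal H_0$ is $\kappa_1=\rho$. On $\mathcal H_k$ with $k\geq1$ it is
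$$\frac{(k+n-1)\kappa_{k+1}+k\kappa_{k-1}}{2k+n-1}=\kappa_k\Big(1-\frac{(b-a)(a-1)}{(a+k-1)(b+k)}\Big)=\kappa_k\big(\rho+(1-\rho)r_k\big).$$
The remaining assertions follow from the formulas for $r_k$ and from $I(g)-\bar g^2\geq d(g)^2$.
\end{proof}

A centered function need not be balanced. The next lemma estimates the error.

\begin{lemma}\label{omega}
If $g_1=0$, then
$$\Big(1-\frac1{2(b+3)}\Big)|\omega(g)|^2\leq\big(I(g)-\bar g^2\big)R_{\geq3}(g).$$
\end{lemma}
\begin{proof}
By density we may assume that $g$ is a polynomial. Fix a unit vector $e$ and write $\xi_e=\xi\cdot e$. Since $g_1=0$,
$$\omega(g)\cdot e=\sum_{k\geq2}(\kappa_k+\kappa_{k+1})\int\xi_e\,g_kg_{k+1}.$$
Put $N=n+2k$. Take the usual orthonormal bases of spherical harmonics adapted to the axis $e$, built from Gegenbauer polynomials in $\xi_e$ and harmonics of degree $l$ in the remaining variables (see \cite{DX}). By the three-term recurrence, the part of multiplication by $\xi_e$ that maps $\mathcal H_k$ to $\mathcal H_{k+1}$ is diagonal in these bases. Its squared entries are
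$$\frac{(k+1-l)(k+n-1+l)}{N^2-1}\leq\frac{(k+1)(k+n-1)}{N^2-1}.$$
Also $(\kappa_k+\kappa_{k+1})^2=\kappa_k\kappa_{k+1}\frac{N^2}{(a+k)(b+k)}$. Hence
$$|\omega(g)\cdot e|\leq\sum_{k\geq2}\big(A_k\,I(g_k)\,r_{k+1}I(g_{k+1})\big)^{1/2},\qquad A_k=\frac{N^2}{N^2-1}\cdot\frac{D_k}{(k+n)(b+k)},$$
where $D_k=(k+n-1)(b+k+1)\geq(n+1)(b+3)$. Since $(k+n)(b+k)=D_k-a+1\leq N^2$, we have
$$\frac1{A_k}\geq\frac{D_k-a}{D_k}\geq1-\frac1{2(b+3)}.$$
The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

The third lemma replaces the supremum $B(g)$ by a smooth expression. Recall the constant $L$ from \eqref{const}.

\begin{lemma}\label{helix}
Suppose that $\bar g>0$ and that $\eps=\sqrt{L(I(g)-\bar g^2)}/\bar g<1$. Then
$$B(g)\leq\bar g+\frac{I(g_1)}{2\bar g(1-\eps)}.$$
\end{lemma}
\begin{proof}
Fix a unit vector $e$. Let $f_t=H^b_{e\sinh t}$ and $\phi(t)=\int f_t>0$. The group property gives $\langle f_t,f_{t'}\rangle=\phi(t-t')$. With $\nu=\frac{ab}{n+1}$, the derivatives in $t$ at $0$ are
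$$f_0'=b\xi_e\in\mathcal H_1,\qquad f_0''+\nu f_0=b(b+1)\Big(\xi_e^2-\frac1{n+1}\Big)\in\mathcal H_2.$$
The variance of $\xi_e^2$ is $\frac{2n}{(n+1)^2(n+3)}$. Therefore $I(f_0')=\nu$ and $I(f_0''+\nu f_0)=\nu^2L$.

Let $t\geq0$. Since $f_t$ is increasing in $\xi_e$, we have $-\phi'(t)=\langle f_t,f_0'\rangle\geq0$. By axial symmetry,
$$f_t=\phi(t)-\frac{\phi'(t)}{\nu}f_0'+f_t^\perp,$$
where $f_t^\perp$ contains only degrees $k\geq2$. So
$$F(t):=I(f_t^\perp)=1-\phi^2-\frac{\phi'^2}{\nu}.$$
Now $\phi''+\nu\phi=\langle f_t^\perp,f_0''+\nu f_0\rangle\leq\nu\sqrt{LF}$. Consequently
$$F'=-\frac{2\phi'}{\nu}(\phi''+\nu\phi)\leq-2\phi'\sqrt{LF}.$$
As $F(0)=0$ and $\phi(0)=1$, integration gives $\sqrt F\leq\sqrt L(1-\phi)$. From $F\geq0$ we also get $\phi'^2/\nu\leq2(1-\phi)$. It follows that
\begin{align*}
|\langle g,f_t\rangle|&\leq\bar g\phi+\sqrt{2(1-\phi)I(g_1)}+\eps\bar g(1-\phi)\\
&=\bar g+\sqrt{2(1-\phi)I(g_1)}-\bar g(1-\eps)(1-\phi)\leq\bar g+\frac{I(g_1)}{2\bar g(1-\eps)}.
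\end{align*}
Take the supremum over $e$ and $t$.
\end{proof}

Finally, since $L=\frac{2n}{n+3}\big(1+\frac{n+1}{ab}\big)$, $ab\leq\frac{n^2}4$ and $b\leq n$, we have
\begin{equation}\label{Lmu}
L>2,\qquad \mu\leq\frac b{b+1}.
\end{equation}

\section{Stability of the Hardy-Littlewood-Sobolev inequality}
In this section we first bound $d(g)^2$ by $\D(g)$, for functions of arbitrary sign. We then pass to the $L^p$ distance.

\subsection{A global estimate from the second variation}
For $0\leq\delta<1$ let
$$\eps(\delta)=\sqrt{\frac{L\delta}{1-\delta}},\qquad \Psi(\delta)=(1-\rho)\mu\int_0^\delta\big(1-\eps(t)\big)_+\,dt.$$
The function $\Psi$ is concave and nondecreasing. It is constant for $\delta\geq\delta_0:=\frac1{1+L}$, where $\eps(\delta_0)=1$. Integration by parts and Jensen's inequality for the measure $3t^2dt$ give
$$\Psi(\delta_0)=(1-\rho)\mu\int_0^1\frac{t^2}{L+t^2}\,dt\geq\frac{(1-\rho)\mu}{3(L+\frac35)}=\beta.$$

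\begin{lemma}\label{main}
For every $0\neq g\in L^p(\Sn)$ we have $\D(g)\geq I(g)\Psi(\delta(g))$. In particular,
\begin{equation}\label{mainest}
\D(g)\geq\beta\min\big\{I(g),\ (1+L)d(g)^2\big\}\geq\beta\,d(g)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\geq0$ be a smooth function on $[0,\infty)$ that vanishes on a neighborhood of $[1,\infty)$ and satisfies $|\zeta'|\leq1$ and $\zeta(\eps)<1-\eps$ for $\eps<1$. Put
$$\psi(\delta)=(1-\rho)\mu\int_0^\delta\zeta(\eps(t))\,dt,\qquad \Sigma=\sup_{g\neq0}\frac{I(g)\big(1+\psi(\delta(g))\big)}{\|g\|_p^2}\leq 2.$$
Such functions $\zeta$ approximate $(1-\eps)_+$ uniformly, so it suffices to prove that $\Sigma\leq1$.

Suppose that $\Sigma>1$. Take a maximizing sequence $g=g^{(i)}$ with $I(g)=1$ and $\delta(g)\to\delta\in[0,1]$. Then
\begin{equation}\label{norm}
\Sigma\|g\|_p^2\to1+\psi(\delta).
\end{equation}
Since $\|g\|_p\geq1$ by the HLS inequality, we must have $\delta>0$. If $\delta\geq\delta_0$, we take each $g$ to be balanced. If $\delta<\delta_0$, we take each $g$ to be centered. Write
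$$\omega=\omega(g),\qquad m=\|g\|_p^{-p}\int\xi|g|^p,\qquad R=R(g),\qquad R_2=R_2(g),\qquad R_{\geq3}=R_{\geq3}(g).$$
These quantities are bounded. We pass to a subsequence along which they converge, and we use the same letters for their limits. By Lemma \ref{FL}, in the limit
\begin{equation}\label{Rpos}
R\geq r_*\delta>0.
\end{equation}

For small $z\in\R^{n+1}$ consider the competitor
$$g^z=g\circ\Phi_z^{-1}=U_z^{-1}(H_z^bg).$$
All $O$-terms below are uniform in $i$, and $\nabla$ and $\Delta$ denote derivatives in $z$ at $z=0$. We use the following elementary fact. Suppose that functions $\mathcal G_i$, bounded in $C^3$ near $0$, satisfy $\mathcal G_i(z)\leq O(|z|^3)$ and $\mathcal G_i(0)\to0$. Then $\nabla\mathcal G_i\to0$ and $\limsup\Delta\mathcal G_i\leq0$.

For every $\lambda\in\R$,
$$H_z^\lambda=1+\lambda z\cdot\xi+\frac\lambda2\big((\lambda+1)(z\cdot\xi)^2-|z|^2\big)+O(|z|^3),\qquad \Delta H_z^\lambda=\lambda(\lambda-n).$$
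Let
$$\mathcal I(z)=I(g^z)=I(H_z^bg),\qquad \mathcal N(z)=\|g^z\|_p^2=\Big(\int|g|^pH_z^n\Big)^{2/p}.$$
By Lemma \ref{FL} and the identity $2n/p=2b$,
\begin{equation}\label{IN}
\begin{aligned}
\nabla\mathcal I&=2b\,\omega,&\Delta\mathcal I&=2b^2\sum_jI(\xi_jg)-2ab=2b^2(1-\rho)R,\\
\nabla\mathcal N&=2b\|g\|_p^2\,m,\qquad&\Delta\mathcal N&=2b^2(1-\rho)\|g\|_p^2\,|m|^2.
\end{aligned}
\end{equation}

\emph{Case 1: $\delta\geq\delta_0$.} We have $\delta(g^z)=\delta(H_z^bg)=\delta(g)+O(|z|)$, and $\psi$ is constant near $\delta$. So for large $i$ and small $z$, the definition of $\Sigma$ gives
$$(1+\psi(\delta))\mathcal I(z)-\Sigma\mathcal N(z)\leq0.$$
At $z=0$ the left side tends to $0$. Since $\omega=0$, the first order condition gives $m=0$ in the limit. The second order condition then gives $R\leq0$, which contradicts \eqref{Rpos}.

\emph{Case 2: $0<\delta<\delta_0$.} Now $g_1=0$ and $\bar g^2=1-\delta(g)$. Introduce the traceless symmetric matrix
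$$T=\int g\,\Big(\xi\otimes\xi-\frac{\mathrm{Id}}{n+1}\Big).$$
Since $\Phi_zH_z^n=\xi+(n+1)(z\cdot\xi)\xi-z+O(|z|^2)$, a change of variables gives
\begin{align*}
\int g^z&=\int gH_z^n=\bar g+\frac{n(n+1)}2\,z\cdot Tz+O(|z|^3),\\
\int\xi g^z&=\int g\,\Phi_zH_z^n=(n+1)Tz+O(|z|^2).
\end{align*}
For any $f$ we have $I(f_1)=\rho(n+1)|\int\xi f|^2$. Lemma \ref{helix}, applied to $g^z$, therefore yields
$$B(g^z)^2\leq X(z)+O(|z|^3),\qquad X(z)=\bar g^2+n(n+1)\bar g\,z\cdot Tz+\frac{\rho(n+1)^3|Tz|^2}{1-\eps(\delta(g))}.$$
The fourth moments of the sphere give $\|g_2\|_2^2=\frac12(n+1)(n+3)\operatorname{tr}T^2$. Hence
$$R_2=\frac{\rho(n+1)^2(n+3)}{(b+1)(b+2)}\operatorname{tr}T^2.$$
As $\operatorname{tr}T=0$, the definition of $\mu$ shows that
\begin{equation}\label{X}
\nabla X=0,\qquad \Delta X=\frac{2b^2}{\mu\big(1-\eps(\delta(g))\big)}R_2.
\end{equation}

Because $\psi$ is nondecreasing, the definition of $\Sigma$ implies
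$$\mathcal G(z):=\mathcal I(z)\Big(1+\psi\Big(1-\frac{X(z)}{\mathcal I(z)}\Big)\Big)-\Sigma\mathcal N(z)\leq O(|z|^3),$$
and $\mathcal G(0)\to0$. From now on $\eps,\psi,\psi',\psi''$ are evaluated at $\delta$. Put $x=1-\delta$ and $\Lambda=1+\psi+x\psi'\geq1$. At $(\mathcal I,X)=(1,x)$, the function $\mathcal I(1+\psi(1-X/\mathcal I))$ has partial derivatives
$$\partial_{\mathcal I}=\Lambda,\qquad \partial_{\mathcal I}^2=x^2\psi'',\qquad \partial_X=-\psi'.$$
By \eqref{norm}, \eqref{IN} and \eqref{X}, the first and second order conditions become, in the limit,
$$\Lambda\omega=(1+\psi)m,\qquad \Lambda R\leq(1+\psi)|m|^2+\frac{2x^2|\psi''|}{1-\rho}|\omega|^2+\frac{\zeta(\eps)}{1-\eps}R_2.$$
Since $d\eps/d\delta=\eps/(2\delta x)$ and $(1-\rho)\mu\leq1$, we have
$$\frac{2x^2|\psi''|}{1-\rho}\leq\frac{\mu x\eps}{\delta},\qquad \frac{\Lambda}{1+\psi}\leq1+x(1-\eps).$$
Eliminating $m$ and dividing by $\Lambda\geq1$, we obtain
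\begin{equation}\label{key}
R_2+R_{\geq3}\leq\frac{\zeta(\eps)}{1-\eps}R_2+\Big[\delta+x\big((1-\eps)\delta+\eps\mu\big)\Big]\frac{|\omega|^2}{\delta}.
\end{equation}
By \eqref{Lmu}, $\delta<\frac13\leq\frac b{b+1}$ and $\mu\leq\frac b{b+1}$. So the square bracket is at most
$$1-\frac x{b+1}\leq1-\frac2{3(b+1)}<1-\frac1{2(b+3)}.$$
By Lemma \ref{omega}, the last term of \eqref{key} is then at most $\theta R_{\geq3}$ for some $\theta<1$. Since $\zeta(\eps)<1-\eps$, it follows that $R=R_2+R_{\geq3}=0$. This again contradicts \eqref{Rpos}.

Hence $\Sigma\leq1$. The estimate \eqref{mainest} follows from $\Psi(\delta)\geq\beta\min\{1,\delta/\delta_0\}$.
\end{proof}

\subsection{Orders close to $n/2$}
As $a\to0$, the constant $\beta$ vanishes like $a$. The next lemma has an additive error that also vanishes like $a$, and this will cancel the loss.

\begin{lemma}\label{cut}
If $a\leq1$, then for all $g\in L^p(\Sn)$,
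$$(1-\rho)\,d(g)^2\leq\pi\,\D(g)+\frac65\rho\,I(g).$$
\end{lemma}
\begin{proof}
We may assume that $g\neq0$ is balanced. Let $\Pi$ be the projection onto the orthogonal complement of $g$ with respect to $\langle\cdot,\cdot\rangle$. Then $\Pi(\xi_jg)=\xi_jg$ for every $j$.

Let $\chi$ be a measurable function with values $\pm1$. Put $g_\pm=g\,1_{\{\chi=\pm1\}}$ and $t_\pm=I(g_\pm)^{1/2}$. The function $2(t_-g_+-t_+g_-)/(t_++t_-)$ differs from $\chi g$ by a multiple of $g$. Since $2\langle g_+,g_-\rangle=I(g)-t_+^2-t_-^2$, we find
$$I(\Pi(\chi g))\leq\frac{4t_+t_-}{(t_++t_-)^2}\big((t_++t_-)^2-I(g)\big)\leq(t_++t_-)^2-I(g).$$
By the HLS and H\"older inequalities, $t_++t_-\leq\|g_+\|_p+\|g_-\|_p\leq2^{a/n}\|g\|_p$. Thus
$$I(\Pi(\chi g))\leq4^{a/n}\|g\|_p^2-I(g).$$

Now take $\chi(\xi)=\operatorname{sgn}(v\cdot\xi)$, where $v$ is a standard Gaussian vector in $\R^{n+1}$. The variables $v_j$ are orthonormal, and $\mathbb E[v_j\chi(\xi)]=\sqrt{2/\pi}\,\xi_j$. Bessel's inequality and Lemma \ref{FL} give
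$$\frac\pi2\,\mathbb E\,I(\Pi(\chi g))\geq\sum_jI(\xi_jg)\geq\rho I(g)+(1-\rho)d(g)^2.$$
Therefore
$$(1-\rho)d(g)^2\leq\frac\pi2\,4^{a/n}\D(g)+\Big(\frac\pi2(4^{a/n}-1)-\rho\Big)I(g).$$
We have $4^{a/n}\leq2$. The inequality $e^t-1\leq t/(1-t/2)$ for $0\leq t<2$ gives $4^{a/n}-1\leq\rho\log4$. Since $\pi\log2-1<\frac65$, the lemma follows.
\end{proof}

\subsection{Stability of the HLS inequality with uniform bounds}
We now combine the two estimates.

\begin{lemma}\label{uniform}
For all $n\geq1$, $0<s<\frac n2$ and $g\in L^p(\Sn)$,
\begin{equation}\label{master}
d(g)^2\leq\min\Big\{\frac{29n}s,\frac1\beta\Big\}\D(g)=\Big(\frac1{c_{n,s}}-1\Big)\D(g).
\end{equation}
\end{lemma}
\begin{proof}
In view of \eqref{mainest}, we need only show that $\frac snd(g)^2\leq29\D(g)$. Note that $\frac sn=\frac{b}{2n}(1-\rho)$. Set
$$Q=\frac s{n\beta}=Q_0\Big(3L+\frac95\Big),\qquad Q_0=\frac{n+1}{2n(n+3)}\Big(b+3+\frac2b\Big).$$
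By \eqref{mainest}, we always have
\begin{equation}\label{first}
\frac snd(g)^2\leq Q\,\D(g).
\end{equation}
If $\delta(g)\leq\delta_0$, then \eqref{mainest} gives the same bound with $Q/(1+L)\leq3Q_0$ in place of $Q$. If $\delta(g)\geq\delta_0$, it gives $I(g)\leq\D(g)/\beta$, which we insert into Lemma \ref{cut}. So for $a\leq1$,
\begin{equation}\label{second}
\frac snd(g)^2\leq\max\{3Q_0,Q_1\}\,\D(g),\qquad Q_1=\frac\pi2+\frac65\cdot\frac{aQ}{b-a}.
\end{equation}

\emph{Let $n\geq2$.} Then $1\leq b\leq n$, so $Q_0\leq\frac{(n+1)^2(n+2)}{2n^2(n+3)}\leq\frac9{10}$. The quantity $L$ decreases in $a\in(0,\frac n2)$, whereas $aL=\frac{2n}{n+3}(a+\frac{n+1}{n-a})$ increases. At $a=\frac12$ we have $L=\frac{6n(2n+1)}{(n+3)(2n-1)}\leq6$.

If $a\geq\frac12$, this gives $Q\leq\frac9{10}\cdot19.8<18$, and we use \eqref{first}. If $a<\frac12$, then $aL\leq3$ and $b-a\geq1$. Hence $Q_1\leq\frac\pi2+\frac65\cdot\frac9{10}\cdot9.9<13$, and we use \eqref{second}.

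\emph{Let $n=1$.} Then $Q_0=\frac14(b+3+\frac2b)$ and $3L+\frac95=3.3+\frac3{ab}$. Thus
$$Q=\frac{33}{40}\Big(b+3+\frac2b\Big)+\frac34\Big(\frac2{b^2}+\frac5b+\frac6{1-b}\Big),$$
which is convex in $b$. Its values at $b=0.5$ and $b=0.7$ are below $28.7$ and $28.9$. So \eqref{first} settles the case $b\leq0.7$.

If $b\geq0.7$, then $Q_0\leq1.64$, $b-a\geq0.4$ and $a(3L+\frac95)\leq5.28$. Hence $Q_1\leq\frac\pi2+3\cdot1.64\cdot5.28<28$, and we use \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
On any probability space and for $1<p\leq2$,
$$\|g\|_p^2\geq\bar g^2+(p-1)\|g-\bar g\|_p^2.$$
This is a special case of the martingale convexity inequality of Ricard and Xu \cite{RX}. By conformal invariance we may assume that $g$ is centered. Then \eqref{master} gives
$$\rho\,\|g-\bar g\|_p^2\leq\|g\|_p^2-B(g)^2=\D(g)+d(g)^2\leq\frac{\D(g)}{c_{n,s}}.$$
Constants belong to $\mathcal M$, so $C_{HLS}(n,s)\geq\rho\,c_{n,s}$.

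For the upper bound take $g=1+tY$, where $Y=\xi_1\xi_2\in\mathcal H_2$ and $t\downarrow0$. Then
$$\D(g)=(\rho-\kappa_2)t^2\|Y\|_2^2+O(t^3),\qquad \rho-\kappa_2=\frac{4s\rho}{n+2s+2}.$$
Suppose that $h=cH_z^b$ satisfies $\|g-h\|_p\leq\|g-1\|_p$. Then $\|h-1\|_p=O(t)$, which forces $c=1+O(t)$ and $z=O(t)$. So $h=c+cb\,z\cdot\xi+O(t^2)$. The function $\operatorname{sgn}Y$ is orthogonal to $\mathcal H_0$ and $\mathcal H_1$, and therefore
$$\|g-h\|_p\geq\int(g-h)\operatorname{sgn}Y=t\|Y\|_1+O(t^2).$$
Finally, $\|Y\|_1=\frac2{\pi(n+1)}$ and $\|Y\|_2^2=\frac1{(n+1)(n+3)}$, so $\|Y\|_2^2\leq\frac{\pi^2}4\|Y\|_1^2$. Letting $t\to0$ gives the upper bound.
\end{proof}

\section{HLS stability implies Sobolev stability}
In this section we prove Theorem \ref{thm2}. We use the duality identity of \cite[Section 4]{CLT1}. We apply it to \eqref{master}, and not to Theorem \ref{thm1}, so that the factor $\rho$ is not lost.

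For $u\in H^s(\Sn)$ let
$$\|u\|_*^2=\sum_k\kappa_k^{-1}\|u_k\|_2^2,\qquad d_*(u)=\inf_{h\in\mathcal M}\|u-Ph\|_*.$$
By stereographic projection, $C_{BE}(n,s)$ is the best constant in $\|u\|_*^2-\|u\|_q^2\geq C\,d_*(u)^2$. Note that $\|Pg\|_*^2=I(g)$ and $d_*(Pg)=d(g)$.

Given $u\neq0$, put $g=\|u\|_q^{2-q}|u|^{q-2}u$. Then $\|g\|_p^2=\int gu=\|u\|_q^2$. Expanding the square, we get
$$\|u\|_*^2-\|u\|_q^2=\|u-Pg\|_*^2+\D(g).$$
By the triangle inequality, \eqref{master} and the Cauchy-Schwarz inequality,
$$d_*(u)^2\leq\Big(\|u-Pg\|_*+\sqrt{(c_{n,s}^{-1}-1)\D(g)}\Big)^2\leq\frac1{c_{n,s}}\big(\|u-Pg\|_*^2+\D(g)\big).$$
Hence $C_{BE}(n,s)\geq c_{n,s}$.

If $n\to\infty$ and $\frac sn\to0$, then $\mu\to1$, $L\to2$ and $\frac ns(1-\rho)\to4$. Thus $\beta\to0$ and $\frac ns\beta\to\frac{20}{39}$. This completes the proof of Theorem \ref{thm2}.

\section{The proof of Theorem \ref{thm3}}
We show that the best constant equals $C_{BE}(n-1,s-\frac12)$. Both assertions then follow from Theorem \ref{thm2} and \eqref{upper}. For related reductions see \cite{CLT1,ZZZ}.

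Let $\varphi$ be a M\"obius transformation that maps the sphere to the hyperplane. The map $f\mapsto|\varphi'|^{\frac{n-2s}2}f\circ\varphi$ is an isometry of $\dot H^s(\R^n)$, and it carries one trace norm to the other. So we may take $E=\R^{n-1}\times\{0\}$.

Write $f=f_0+f_1$, where $f_0$ has trace zero and $f_1$ is orthogonal in $\dot H^s$ to all functions with trace zero. Let $u$ be the trace of $f$. The Fourier transform of $f_1$ is a constant multiple of $|k'|^{2s-1}|k|^{-2s}\hat u(k')$, where $k=(k',k_n)$. Hence $f_1\mapsto u$ is a bijection onto $\dot H^{s-1/2}(\R^{n-1})$, and
$$\|f_1\|_{\dot H^s}^2=\tau\|u\|_{\dot H^{s-1/2}}^2$$
for a constant $\tau>0$. Since $r$ is the Sobolev exponent of $\dot H^{s-1/2}(\R^{n-1})$, we get $T_{n,s}=S_{n-1,s-1/2}/\tau$. Also $M_E$ consists of the functions $f_1$ for which $u$ is a Sobolev optimizer.

It follows that the deficit of $f$ is $\|f_0\|_{\dot H^s}^2$ plus $\tau$ times the Sobolev deficit of $u$. In the same way, the squared distance from $f$ to $M_E$ is $\|f_0\|_{\dot H^s}^2$ plus $\tau$ times the squared distance from $u$ to the Sobolev optimizers. As $C_{BE}(n-1,s-\frac12)<1$, the claim follows.

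\section{The proof of Theorem \ref{thm4}}
As in \cite{DEFFL}, we take $s=1$ and let $n\to\infty$. By density and Fatou's lemma we may assume that $v\in C_c^\infty(\R^d)$. Let $u_n(\xi)=v(\sqrt n\,\xi')$ on $\Sn$, where $\xi'=(\xi_1,\dots,\xi_d)$. The density of $\sqrt n\,\xi'$ converges locally uniformly to that of $\gamma$. For $s=1$ we have
$$\|u\|_*^2=\|u\|_2^2+\frac4{n(n-2)}\|\nabla u\|_2^2,\qquad q=2+\frac4{n-2}.$$
A first order expansion in $q$ shows that $\frac n4(\|u_n\|_*^2-\|u_n\|_q^2)$ converges to the left side of the inequality in Theorem \ref{thm4}. By Theorem \ref{thm2}, $\frac n4c_{n,1}\to\frac5{39}$.

We have $d_*(u_n)^2=\|u_n\|_*^2-\sup_z(\int u_nH_z^b)^2$ and $\|u_n\|_*\to\|v\|_{L^2(\gamma)}$. The functions $e^{\lambda\cdot x-|\lambda|^2}$ have norm $1$ in $L^2(\gamma)$. So it remains to prove that, for every sequence $z_n\in\R^{n+1}$,
\begin{equation}\label{lim}
\limsup_{n\to\infty}\Big|\int u_nH_{z_n}^b\Big|\leq\sup_{\lambda\in\R^d}\Big|\int v\,e^{\lambda\cdot x-|\lambda|^2}d\gamma\Big|.
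\end{equation}

Suppose first that, along a subsequence, $n|z_n|^2\to4\tau<\infty$ and $\sqrt n\,z_n'\to2\lambda$, where $z_n'$ denotes the first $d$ coordinates. Then $\tau\geq|\lambda|^2$. The pair $(\sqrt n\,\xi',\log H_{z_n}^b)$ converges in law to
$$\big(x,\ \lambda\cdot x+\sqrt{\tau-|\lambda|^2}\,y-\tau\big),$$
where $x\in\R^d$ and $y\in\R$ are independent standard Gaussians. The functions $H_{z_n}^b$ are uniformly integrable, because $\|H_{z_n}^b\|_p=1$ and $p\to2$. Therefore
$$\int u_nH_{z_n}^b\to e^{-(\tau-|\lambda|^2)/2}\int v\,e^{\lambda\cdot x-|\lambda|^2}d\gamma,$$
which is consistent with \eqref{lim}. In the same way, $\int H_{z_n}^b\to e^{-\tau/2}$.

Suppose next that $n|z_n|^2\to\infty$. We saw in the proof of Lemma \ref{helix} that $\int H_z^b$ is nonincreasing in $|z|$. Hence
$$\limsup_{n\to\infty}\Big|\int u_nH_{z_n}^b\Big|\leq\|v\|_\infty e^{-\tau/2}$$
for every $\tau>0$, and the limit is $0$. This proves \eqref{lim} and Theorem \ref{thm4}.

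\end{document}
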